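\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\Od}{\mathcal{O}_{d}}
\newcommand{\UHF}{\mathrm{UHF}_{d}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}
\title{Gauge degrees and pure states on $\mathcal{O}_{d}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of Bratteli, Jorgensen, Kishimoto and
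Werner. The first describes the cyclic decomposition under $\UHF$ of an
irreducible representation of $\Od$ with a shift-invariant normal state. The
second characterizes the purity of a state on the two-sided spin chain, generated
by a type~I factor, through the peripheral point spectrum of a completely
positive map. No direct integrals or modular theory are needed. The second
theorem was also stated for factors of arbitrary type. That extension is false,
and we determine which of its implications hold.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This note concerns the main results of \cite{BJKW}, and it does three things.
\begin{enumerate}
\item It gives a short proof of \cite[Theorem 6.3]{BJKW}, on irreducible
representations of $\Od$ restricted to $\UHF$ (Theorem \ref{cyclic} below).
\item It deduces the purity theorem \cite[Theorem 7.1]{BJKW} for all type~I
factors, of finite or infinite dimension (Theorem \ref{pure}).
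\item It settles the remaining assertions of \cite[Theorem 7.1]{BJKW}, which
concern factors of arbitrary type. These cannot be proved as stated. We prove
the implications that are true and give counterexamples to the others
(Theorem \ref{general}).
\end{enumerate}

Fix $d\geq2$. The Cuntz algebra $\Od$ \cite{Cun} is generated by isometries
$s_1,\dots,s_d$ whose range projections add up to $1$. For a word
$I=i_1\cdots i_n$, possibly empty, write $|I|=n$ and $s_I=s_{i_1}\cdots s_{i_n}$.
The monomials $s_Is_J^*$ span a dense $*$-subalgebra, graded by the
\emph{degree} $|I|-|J|$. The gauge automorphism $\tau_t$, $t\in\T$, multiplies
elements of degree $m$ by $t^m$. The monomials of degree $0$ are matrix units
for the subalgebra $\UHF=\bigotimes_1^\infty M_d$. The endomorphism
\[
\lambda(x)=\sum_i s_ixs_i^*
\]
preserves degrees and acts on $\UHF$ as the right shift.

Our main observation is the following. Suppose that a $\lambda$-invariant factor
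state does not vanish on some monomial $x$ of degree $m$. The ergodic averages of
$x$ have degree $m$ and converge weakly to a nonzero scalar. Multiplying by their
adjoints, we see that \emph{every} element of degree $m$ is a weak limit of
elements of degree $0$. This identifies the weak closure of $\UHF$, and the
cyclic decomposition can be read off from it. Purity on the two-sided chain then
comes from one estimate on functionals dominated by a density matrix.

In \cite{BJKW} the weak closure of $\UHF$ is found from a direct integral over
the gauge group. Purity is approached there through a modular dual system and an
amalgamated representation of $\Od\otimes\Od$. Mohari \cite{Mo2,Mo4} found gaps
in that construction and pointed out that the general purity statement is
incorrect. His own treatment of the type~I case has two stages. The spectral
condition gives mixing, by modular theory and theorems of Takesaki and St\o rmer
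on conditional expectations \cite[Theorem 2.6]{Mo1}. Mixing then gives purity,
by way of stationary Markov dilations \cite[\S2]{Mo3}. The present proof needs
neither stage, nor faithfulness of the invariant state.

The finite-dimensional purity theorem is due to Fannes, Nachtergaele and Werner
\cite{FNW}. Fowler and Laca \cite{FL} construct cyclic decompositions starting
from a given pure state of $\UHF$. The use of clustering to compare a field
algebra with its gauge-invariant part goes back to Araki, Haag, Kastler and
Takesaki \cite{AHKT}, and Proposition \ref{key} should be seen as an elementary
instance of their idea. Several auxiliary lemmas are known, and are credited
where they occur. We prove all of them. Sections
\ref{sec:lift}--\ref{sec:chain} assume only textbook facts on states and von
Neumann algebras \cite{BR}.

\section{Dilations and the lifting of eigenoperators}\label{sec:lift}

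Given a representation $s_i\mapsto S_i$ on $\cH$, we write $\cN$ and $\cR$ for
the weak closures of $\Od$ and $\UHF$. Throughout, ``weak'' means $\sigma$-weak.
The formula for $\lambda$ defines a normal endomorphism of $\cB(\cH)$. Since
\[
\lambda(X)S_i=S_iX,\qquad S_i^*\lambda(X)=XS_i^*,
\]
its fixed point set is $\cN'$.

Let $V_1,\dots,V_d\in\cB(\cK)$ satisfy $\sum_iV_iV_i^*=1$, and put
$\bs(Y)=\sum_iV_iYV_i^*$. A \emph{dilation} is a representation of $\Od$ on a
space $\cH\supset\cK$ such that $\cK$ is cyclic and $S_i^*|_\cK=V_i^*$.
Dilations exist \cite{Pop}. Indeed, as in \cite{BJ}, let $\cH$ be the inductive
limit of the spaces $(\mathbb{C}^d)^{\otimes n}\otimes\cK$, $n\geq0$, under the
isometries $e_I\otimes\xi\mapsto\sum_ie_{Ii}\otimes V_i^*\xi$, and set
$S_i(e_I\otimes\xi)=e_{iI}\otimes\xi$. The Cuntz relations and cyclicity are
clear, and $\xi=\sum_iS_iV_i^*\xi$ gives $S_i^*\xi=V_i^*\xi$ for $\xi\in\cK$.

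Fix a dilation, let $P$ be the projection onto $\cK$, and identify $\cB(\cK)$
with $P\cB(\cH)P$. From $S_i^*P=PS_i^*P=V_i^*$ we get
\begin{equation}\label{compress}
PS_IS_J^*P=V_IV_J^*,\qquad P\lambda(X)P=\bs(PXP),\qquad\lambda(P)\geq P.
\end{equation}
The projections $P_n=\lambda^n(P)$ increase to a projection in $\cN'$, which is
$1$ because $\cK$ is cyclic.

For $t=1$ the next lemma is the commutant lifting of \cite[Theorem 5.1]{BJKW}.
We use the limiting argument of \cite[Theorem 2.1]{Mo2}, which works equally
well for other eigenvalues.

\begin{lemma}\label{lift}
For $t\in\T$, the map $X\mapsto PXP$ is a bijection from
$\{X\in\cB(\cH)\mid\lambda(X)=tX\}$ onto $\{Y\in\cB(\cK)\mid\bs(Y)=tY\}$. Its
inverse sends $Y$ to the weak limit of $t^{-n}\lambda^n(Y)$.
\end{lemma}

\begin{proof}
If $\lambda(X)=tX$ and $Y=PXP$, then $\bs(Y)=tY$ and
$t^{-n}\lambda^n(Y)=P_nXP_n\to X$. Conversely, let $\bs(Y)=tY$. The sequence
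$Y_n=t^{-n}\lambda^n(Y)$ is bounded, and $P_mY_nP_m=Y_m$ for $n\geq m$ by
\eqref{compress}. So it has a weak limit $X$, and $PXP=Y$. Finally
$\lambda(Y_n)=tY_{n+1}$ gives $\lambda(X)=tX$.
\end{proof}

Write $\cB(\cK)^{\bs}$ for the fixed point set of $\bs$, and $\PSp$ for the set
of eigenvalues of a map. The following lemma is close to
\cite[Lemma 7.5]{BJKW} and \cite[Theorem 2.1(c)]{Mo2}.

\begin{lemma}\label{corner}
Let $\cM$ be a factor on $\cK$ containing the $V_i$, with
$\cB(\cK)^{\bs}=\cM'$. Then $\cN$ is a factor, which is of type~I if $\cM$ is.
Moreover $P\in\cN$, $P\cN P=\cM$, and
$\PSp(\bs|_\cM)\cap\T=\PSp(\lambda|_\cN)\cap\T$.
\end{lemma}

\begin{proof}
Let $X\in\cN'$. Then $Y=PXP$ belongs to $\cM'$, so
\[
\lambda^n(Y)P=\sum_{|I|=n}S_IYV_I^*=\sum_{|I|=n}S_IS_I^*Y=Y.
\]
In the limit, $XP=PXP$. The same holds for $X^*$, so $P\in\cN''=\cN$. By Lemma
\ref{lift}, $X\mapsto XP$ is therefore a $*$-isomorphism of $\cN'$ onto $\cM'$.
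This proves the first assertion, and shows that $P\cN P=(\cN'P)'=\cM$. The
bijection of Lemma \ref{lift} thus takes eigenoperators in $\cN$ to $\cM$, and
its inverse takes eigenoperators in $\cM$ to $\cN$.
\end{proof}

\section{Invariant normal states and the gauge action}\label{sec:gauge}

In this section $\cN$ is a factor and $\psi$ is a $\lambda$-invariant normal
state on $\cN$. We also regard $\psi$ as a state on $\Od$. Its GNS
representation is quasi-equivalent to the given one, so that
$\cN\cong\pi_\psi(\Od)''$. Consider the closed subgroup
\[
G=\{t\in\T\mid\psi\circ\tau_t=\psi\}.
\]
The first two lemmas are the usual mean ergodic argument, as in
\cite[Lemma 6.8]{BJKW}.

\begin{lemma}\label{mean}
For $X\in\cN$, the averages $X_n=\frac1n\sum_{j=0}^{n-1}\lambda^j(X)$ converge
weakly to $\psi(X)1$. Hence $\cN$ has no other $\lambda$-invariant normal state.
\end{lemma}

\begin{proof}
Since $\|\lambda(X_n)-X_n\|\leq2\|X\|/n$, every weak limit point lies in
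$\cN\cap\cN'=\mathbb{C}1$. Applying any invariant normal state $\rho$ shows that
the limit point is $\rho(X)1$.
\end{proof}

\begin{lemma}\label{extend}
For $t\in\T$ the following are equivalent: \textup{(a)} $t\in G$;
\textup{(b)} $\tau_t$ extends to an automorphism of $\cN$;
\textup{(c)} $\psi\circ\tau_t$ is quasi-equivalent to $\psi$.
\end{lemma}

\begin{proof}
If (a) holds, $\tau_t$ is unitarily implemented in the GNS representation, which
gives (b). If (b) holds, $\psi\circ\tau_t$ is a normal state of the factor
$\cN$, which gives (c). If (c) holds, $\psi\circ\tau_t$ is normal on $\cN$. It
is $\lambda$-invariant because $\tau_t$ commutes with $\lambda$, so it equals
$\psi$ by Lemma \ref{mean}.
\end{proof}

Thus $G$ acts on $\cN$. We come to the main step.

\begin{proposition}\label{key}
The fixed point algebra $\cN^G$ is equal to $\cR$.
\end{proposition}

\begin{proof}
Let $\cN_m$ be the weakly closed span of the monomials of degree $m$. Then
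$\cN_0=\cR$, $\cN_m^*=\cN_{-m}$, $\cN_m\cN_n\subset\cN_{m+n}$ and
$\lambda(\cN_m)\subset\cN_m$. So $D=\{m\mid1\in\cN_m\}$ is a subgroup of $\Z$,
and
\begin{equation}\label{degree}
\cN_m\subset\cN_m\cN_{-m}\subset\cR\qquad(m\in D).
\end{equation}
By Lemma \ref{mean}, $D$ is exactly the set of $m$ for which $\psi$ does not
vanish on $\cN_m$. Hence $G=\{t\mid t^m=1\text{ for all }m\in D\}$.

Averaging over $G$ is a normal projection of $\cN$ onto $\cN^G$, because the
action is implemented by a strongly continuous unitary group in the GNS
representation. This projection fixes the monomials with degree in $D$ and
annihilates all others. By \eqref{degree} its range is $\cR$.
\end{proof}

\section{Irreducible representations restricted to $\UHF$}\label{sec:cyclic}

Let $\Od$ act irreducibly on $\cH$, and let $\cK\neq0$ be a closed subspace
invariant under the $S_i^*$. The representation is then a dilation of the
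operators $V_i=PS_iP$. We can now prove \cite[Theorem 6.3]{BJKW}, without the
faithfulness assumed there.

\begin{theorem}\label{cyclic}
Let $\varphi$ be a $\bs$-invariant normal state on $\cB(\cK)$, and let $\psi$ be
the state on $\Od$ with $\psi(s_Is_J^*)=\varphi(V_IV_J^*)$. Then the sets
\begin{enumerate}
\item $G=\{t\in\T\mid\psi\circ\tau_t=\psi\}$,
\item $\{t\in\T\mid\psi\circ\tau_t\text{ is quasi-equivalent to }\psi\}$,
\item $\PSp(\bs)\cap\T$
\end{enumerate}
coincide and form a finite group. If $k$ is its order, there are nonzero
projections $E_l$, $l\in\Z/k\Z$, with sum $1$, such that
\[
\cR=\bigoplus_l\cB(E_l\cH),\qquad\lambda(E_l)=E_{l+1}.
\]
In particular the representations $\pi_l$ of $\UHF$ on the spaces $E_l\cH$ are
irreducible and mutually disjoint. They are permuted cyclically by the shift:
$\pi_{l+1}\circ\lambda$ is equivalent to $d$ copies of $\pi_l$.
\end{theorem}

\begin{proof}
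By \eqref{compress}, $\psi(X)=\varphi(PXP)$ is a $\lambda$-invariant normal state
on $\cN=\cB(\cH)$. The first two sets agree by Lemma \ref{extend}, and the third
is $\PSp(\lambda)\cap\T$ by Lemma \ref{lift}.

If $t\in G$, then $\tau_t$ extends to an automorphism of $\cB(\cH)$, so
$\tau_t=\Ad U_t$ for a unitary $U_t$. Multiply $U_tS_i=tS_iU_t$ on the right by
$S_i^*$ and sum over $i$. This gives
\begin{equation}\label{eigen}
\lambda(U_t)=\bar tU_t,
\end{equation}
so $U_t^*$ has eigenvalue $t$. Conversely, let $\lambda(W)=tW$ with $t\in\T$ and
$W\neq0$. Then $W^*W$ and $WW^*$ are fixed by $\lambda$, hence scalar, and we may
take $W$ unitary. Now $S_iW=\lambda(W)S_i=tWS_i$, so $\Ad W^*$ extends $\tau_t$
and $t\in G$. The three sets are therefore equal.

As in classical ergodic theory, \eqref{eigen} and the invariance of $\psi$ give
$\psi(U_s^*U_t)=0$ for $s\neq t$. So the $U_t$ define an orthonormal family in
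the GNS space of $\psi$, which is separable because $\Od$ is. Hence $G$ is a
countable closed subgroup of $\T$, and so is finite.

Put $\zeta=e^{2\pi i/k}$ and $U=U_\zeta$. Since $U^k$ is fixed by $\lambda$, we
may adjust the phase so that $U^k=1$. Let $U=\sum_l\zeta^lE_l$ be the spectral
decomposition. By \eqref{eigen}, $\lambda(E_l)=E_{l+1}$, so no $E_l$ is zero.
Proposition \ref{key} gives
\[
\cR=\{U\}'=\bigoplus_l\cB(E_l\cH).
\]
Finally, $S_iE_l=E_{l+1}S_i$, so $(\xi_i)\mapsto\sum_iS_i\xi_i$ is a unitary from
$(E_l\cH)^d$ onto $E_{l+1}\cH$. It intertwines $d$ copies of $\pi_l$ with
$\pi_{l+1}\circ\lambda$.
\end{proof}

\section{Pure states on the two-sided chain}\label{sec:chain}

Regard $\UHF$ as the right half of $\fA=\bigotimes_\Z M_d$, and let $\lambda$
also denote the shift automorphism of $\fA$. We are given a factor $\cM$ on
$\cK$, operators $V_i\in\cM$ and a normal state $\varphi$ on $\cM$ such that
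\begin{equation}\label{data}
\sum_iV_iV_i^*=1,\qquad\varphi\circ\bs=\varphi,\qquad\cB(\cK)^{\bs}=\cM'.
\end{equation}
These are the hypotheses of \cite[\S7]{BJKW}, except that $\varphi$ need not be
faithful. Pass to a dilation. By Lemma \ref{corner} and \eqref{compress},
$\psi(X)=\varphi(PXP)$ is a $\lambda$-invariant normal state on the factor
$\cN$, so Section \ref{sec:gauge} applies. In particular $G$ is the group of
those $t$ for which $\tau_t$ extends to $\pi_\psi(\Od)''\cong\cN$. Let $\omega$
be the unique translation invariant state on $\fA$ that agrees with $\psi$ on
$\UHF$. Thus $\omega(s_Is_J^*)=\varphi(V_IV_J^*)$ for $|I|=|J|$.

Recall that a character $\gamma$ of $G$ belongs to the \emph{Connes spectrum} if,
for every nonzero projection $e\in\cN^G$, there is a nonzero $X\in e\cN e$ with
$\tau_t(X)=\gamma(t)X$ for all $t\in G$.

\begin{theorem}\label{pure}
If \eqref{data} holds and $\cM$ is of type~I, the following are equivalent.
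\begin{enumerate}
\item\label{c1} $\omega$ is pure.
\item\label{c2} $\PSp(\bs|_\cM)\cap\T=\{1\}$.
\item\label{c3} $\omega$ is a factor state.
\item\label{c4} The action of $G$ on $\cN$ has Connes spectrum $\hat G$.
\item\label{c5} $\omega$ is clustering:
$\omega(x\lambda^n(y))\to\omega(x)\omega(y)$ as $|n|\to\infty$, for all
$x,y\in\fA$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{corner}, $\cN$ is a type~I factor. Changing the Hilbert space, we
may assume that $\cN=\cB(\cH)$. Apply Theorem \ref{cyclic} with the whole space
as invariant subspace and $\psi$ as invariant state, and keep the notation
$k,\zeta,U,E_l$. By Lemma \ref{corner}, condition (\ref{c2}) says that $k=1$.

(\ref{c2})$\Leftrightarrow$(\ref{c4}). The group $G$ acts trivially on
$E_0\cN E_0$, so the Connes spectrum contains only the trivial character. It
equals $\hat G$ exactly when $k=1$.

(\ref{c1})$\Rightarrow$(\ref{c3})$\Rightarrow$(\ref{c5}). Pure states are factor
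states. Every weak limit point of $\pi_\omega(\lambda^n(y))$ as $|n|\to\infty$ is
central. For a factor state it must therefore be $\omega(y)1$.

(\ref{c5})$\Rightarrow$(\ref{c2}). We have
$\psi(X^*\lambda^n(Y))\to\psi(X^*)\psi(Y)$ as $n\to+\infty$ for $X,Y\in\UHF$.
This extends to $X,Y\in\cR$ by strong density and the uniform bound
$|\psi(X^*\lambda^n(Y))|^2\leq\psi(X^*X)\psi(Y^*Y)$. Take $X=Y=U\in\cR$. Then
the sequence $\bar\zeta^n$ converges, so $\zeta=1$.

(\ref{c2})$\Rightarrow$(\ref{c1}). Here $\cR=\cB(\cH)$. Let $x\in\UHF$ with
$\omega(x)=0$. Every weak limit point of $\lambda^n(x)$ as $n\to+\infty$ commutes
with $\UHF$, so it is the scalar $\psi(x)=0$. Hence $\|F\lambda^n(x)F\|\to0$ for
every finite rank projection $F$. Given $\varepsilon>0$, normality of $\psi$ lets
us choose such an $F$ with $\psi(1-F)\leq\varepsilon^2$.

Let $\eta\leq\omega$ be a positive functional on $\fA$. The restriction of
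$\eta\circ\lambda^{-n}$ to $\UHF$ is dominated by $\psi$. It is therefore given
by a positive contraction in the commutant of the GNS representation, and extends
to a positive functional $\eta_n\leq\psi$ on $\cB(\cH)$. For $Y\in\cB(\cH)$ write
$Y=FYF+(1-F)Y+FY(1-F)$. The Cauchy--Schwarz inequality gives
$|\eta_n(Y)|\leq\|FYF\|+2\varepsilon\|Y\|$. Consequently
\[
|\eta(x)|=|\eta_n(\lambda^n(x))|\leq\|F\lambda^n(x)F\|+2\varepsilon\|x\|.
\]
Letting $n\to\infty$ and then $\varepsilon\to0$ gives $\eta(x)=0$. So
$\eta=\eta(1)\omega$ on $\UHF$. Applying this to $\eta\circ\lambda^{-m}$ gives
the same equality on each $\lambda^{-m}(\UHF)$, and hence on $\fA$. Thus $\omega$
is pure.
\end{proof}

\section{Remarks on factors of arbitrary type}\label{sec:general}

In \cite[Theorem 7.1]{BJKW}, conditions (\ref{c3}) and (\ref{c5}) are treated as
one, and are claimed to be equivalent to (\ref{c1}) and to (\ref{c4}) for every
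factor $\cM$. As mentioned in the introduction, Mohari \cite{Mo4} observed that
the equivalence with purity fails. In fact no two of these four conditions are
equivalent. Nothing in this section is needed for the preceding proofs.

\begin{theorem}\label{general}
If \eqref{data} holds, with $\cM$ any factor, then
\[
\textup{(\ref{c1})}\Longrightarrow\textup{(\ref{c3})}\Longrightarrow
\textup{(\ref{c4})}\Longrightarrow\textup{(\ref{c5})},
\]
and \textup{(\ref{c4})} holds if and only if $\omega|_{\UHF}$ is a factor state.
Each of the three converse implications fails for some $d$ and some data
\eqref{data} with $\varphi$ faithful.
\end{theorem}

\begin{proof}[Proof of the positive assertions]
We first show that $\omega|_{\UHF}$ is a factor state if and only if $\cR$ is a
factor. It suffices to show that $\psi$ is faithful on the center of $\cR$. Let
$z$ be a central projection of $\cR$ with $\psi(z)=0$. Since $z$ commutes with
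the monomials of degree $0$, we have $\lambda^{|I|}(S_I^*zS_I)=z$. Hence
\[
\psi(S_JS_I^*zS_IS_J^*)\leq\psi\bigl(\lambda^{|J|}(S_I^*zS_I)\bigr)=\psi(z)=0
\]
for all $I,J$. So $z$ vanishes in the GNS representation of $\cN$, which is
faithful.

Next, $\cR=\cN^G$ is a factor if and only if (\ref{c4}) holds. This is a standard
property of the Connes spectrum, and here it can be seen directly. Let $\cR$ be a
factor, $e\in\cR$ a nonzero projection and $m\geq0$. As $S_1^meS_1^{*m}$ is a
nonzero projection in $\cR$, there is an $a\in\cR$ with $eaS_1^me\neq0$. This
element and its adjoint realize the characters $t\mapsto t^{\pm m}$ in $e\cN e$,
which proves (\ref{c4}).

Suppose instead that $\cR$ has a central projection $z\neq0,1$. Then $\lambda(z)$
is also central in $\cR$, since $\cR$ is generated by $\lambda(\cR)$ and the
$S_iS_j^*$. Also $\lambda(z)\neq z$, since $\cN$ is a factor. Replacing $z$ by
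$1-z$ if necessary, we get a nonzero central projection $e=z(1-\lambda(z))$ of
$\cR$, and $e\lambda(e)=0$. If $\tau_t(X)=tX$ for all $t\in G$, then
$a=XS_1^*\in\cN^G=\cR$, and
\[
eXe=eaS_1e=ae\lambda(e)S_1=0.
\]
So the character $t\mapsto t$ is not in the Connes spectrum.

The implication (\ref{c1})$\Rightarrow$(\ref{c3}) is clear. The center of
$\pi_\omega(\UHF)''$ commutes with both halves of the chain, so (\ref{c3})
implies that $\omega|_{\UHF}$ is a factor state. This gives (\ref{c4}). Finally,
let $\cR$ be a factor and $y\in\UHF$. The weak limit points of $\lambda^n(y)$ as
$n\to+\infty$ are central in $\cR$, so $\lambda^n(y)\to\psi(y)1$ weakly.
Translation invariance and density then give (\ref{c5}).
\end{proof}

For the counterexamples we need to know which states $\omega$ occur. The next
lemma comes from \cite[Lemma 7.4]{BJKW} and \cite[Proposition 2.4]{Mo2}. It
applies to every clustering invariant state, since such states are extremal
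invariant \cite[\S4.3]{BR}.

\begin{lemma}\label{occur}
Every extremal translation invariant state $\omega$ on $\fA$ arises from data
\eqref{data} with $\varphi$ faithful.
\end{lemma}

\begin{proof}
The $\lambda$-invariant states of $\Od$ that agree with $\omega$ on $\UHF$ form a
compact face of the set of all $\lambda$-invariant states. This face contains the
gauge-invariant extension, so it has an extreme point $\psi$. Work in the GNS
representation of $\psi$. If $z\in\cN\cap\cN'$ is a projection, then
$\psi(z\,\cdot\,)\leq\psi$ is invariant, hence proportional to $\psi$. So $z$ is
scalar and $\cN$ is a factor.

Let $P\in\cN$ be the support of $\psi$. Invariance gives $\lambda(P)\geq P$, so
$S_i^*P=S_i^*\lambda(P)P=PS_i^*P$. The space $\cK=P\cH$ contains the cyclic
vector. Put $\cM=P\cN P$, $V_i=PS_iP$ and $\varphi=\psi|_\cM$. Then $\varphi$ is
faithful and $\bs$-invariant, and Lemma \ref{lift} gives
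$\cB(\cK)^{\bs}=\cN'P=\cM'$.
\end{proof}

\begin{proof}[End of the proof of Theorem \textup{\ref{general}}]
The trace on $\fA$ is a clustering factor state which is not pure. By Lemma
\ref{occur}, (\ref{c3}) does not imply (\ref{c1}).

The other two examples are classical processes. Let $\mathcal{E}$ be the
canonical expectation of $\fA$ onto its diagonal $C(\{1,\dots,d\}^\Z)$. Let $\mu$
be a mixing shift-invariant probability measure, and put
$\omega=\mu\circ\mathcal{E}$. We have
$\mathcal{E}(xy)=\mathcal{E}(x)\mathcal{E}(y)$ when $x$ and $y$ have disjoint
supports. So $\omega$ is clustering, and Lemma \ref{occur} applies.

Powers' criterion \cite[Theorem 2.5]{Pow} says that a state $\omega$ on the chain
or half-chain is a factor state if and only if, for every local $x$,
\[
\sup\bigl\{|\omega(xy)-\omega(x)\omega(y)|\bigm|
\|y\|\leq1,\ y\text{ supported outside }[-n,n]\bigr\}\longrightarrow0.
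\]
In our case, for large $n$, the supremum is the $L^1(\mu)$-norm of the
conditional expectation of $\mathcal{E}(x)-\omega(x)$ given the coordinates of
the chain or half-chain outside $[-n,n]$. By reverse martingale convergence,
(\ref{c3}) holds if and only if the two-sided tail field of $\mu$ is trivial.
Likewise (\ref{c4}) holds if and only if the right tail field is trivial. The
right tail field of a finite generator is the Pinsker algebra \cite{RS}. It is
thus trivial for a system isomorphic to a Bernoulli shift, and is the whole
$\sigma$-algebra for a system of entropy zero.

Ornstein and Weiss \cite{OW} proved that every ergodic transformation with a
finite generator has a finite generator whose two-sided tail field is the whole
$\sigma$-algebra. Applied to a nontrivial Bernoulli shift, this gives a $\mu$ for
which (\ref{c4}) holds and (\ref{c3}) fails.

Finally, there are mixing transformations of entropy zero on nonatomic
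probability spaces, such as the rank one example in \cite{Orn}. Every ergodic
transformation of finite entropy has a finite generator \cite{Kri}. This gives a
$\mu$ for which (\ref{c5}) holds and (\ref{c4}) fails.
\end{proof}

\end{document}
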